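\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem*{Theo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\title[Afsharijoo's version of Gordon's identities]
{A short proof of Afsharijoo's version of Gordon's identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Afsharijoo's version of Gordon's identities,
for every $r\geq 2$ and with the number of parts prescribed. The generating
series of her partitions and the Andrews--Gordon multiple series satisfy a
crossed form of Andrews' recursion formula, and this determines both.
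\end{abstract}

\subjclass[2010]{05A17, 11P84}

\maketitle

\section{INTRODUCTION}

By a \textit{partition} of $n$ we mean a list
$\lambda=(\lambda_1\geq\cdots\geq\lambda_m)$ of positive integers, its
\textit{parts}, whose sum $|\lambda|$ is $n$. The number $m$ is its
\textit{length}, and the empty list is the only partition of $0$. We write
$(q)_n=(1-q)\cdots(1-q^n)$.

Fix integers $r\geq2$ and $1\leq i\leq r$. Let $\cB_{r,i}$ be the set of
partitions which contain the part $1$ fewer than $i$ times and satisfy
$\lambda_j-\lambda_{j+r-1}\geq2$ whenever both parts exist. Our starting
point is a classical theorem (\cite{G}, or Theorem 7.5 in \cite{A}):

\begin{theo}\label{Gordon} (Gordon's identities).
The number $B_{r,i}(n)$ of partitions of $n$ in $\cB_{r,i}$ equals the number
$A_{r,i}(n)$ of partitions of $n$ with no part congruent to $0$, $i$ or $-i$
modulo $2r+1$.
\end{theo}

Guided by the space of arcs of a fat point, P. Afsharijoo \cite{Af} found a
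third family. Put $\lambda_j=0$ for $j\leq0$. The \textit{new parts}
$p_{i,1},\dots,p_{i,r}$ of a partition $\lambda$ of length $m$ are given by
\begin{equation}\label{new}
p_{i,\ell}=\lambda_{m-t_\ell},\qquad
t_\ell=p_{i,1}+\cdots+p_{i,\ell-1}-\max(0,\ell-i),
\end{equation}
except that once a new part is zero, all later ones are declared to be zero.
Let $\cC_{r,i}$ be the set of partitions with $p_{i,r}=0$, and let
$C_{r,i}(n)$ count the partitions of $n$ in it. Thus $\lambda\in\cC_{r,i}$
when one of $p_{i,1},\dots,p_{i,r-1}$ vanishes or
$m\leq p_{i,1}+\cdots+p_{i,r-1}-(r-i)$. (Conjecture 5.1 of \cite{Af} also asks
for fewer than $i$ parts equal to $1$. We will see that this is automatic.)
The purpose of this note is to prove the following result.

\begin{Theo}
For all $m,n\geq0$, the sets $\cB_{r,i}$ and $\cC_{r,i}$ contain equally many
partitions of $n$ of length $m$. In particular
$C_{r,i}(n)=B_{r,i}(n)=A_{r,i}(n)$.
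\end{Theo}

Afsharijoo proved this for $r=2$ and, through five separate bijections, for
$r=3$ (Theorems 4.1 and 6.1 in \cite{Af}). She conjectured the last assertion
for all $r$. In \cite{ADJM}, P. Afsharijoo, J. Dousse, F. Jouhet and
H. Mourtada settled the conjecture. They described $\cC_{r,i}$ by a Durfee
dissection and evaluated the resulting series by an identity of
D. M. Bressoud \cite{Br}, which they derived from the Bailey lattice.
J. Dousse, F. Jouhet and I. Konan \cite{DJK} later obtained this evaluation
from a bijection based on particle motion. In \cite{AP}, R. Ait El Manssour
and G. Pogudin gave a different proof, computing an initial ideal through an
embedding in an exterior algebra. The refinement by length was deduced from
their work by P. Afsharijoo, P. D. Gonz\'alez P\'erez and H. Mourtada
(Theorem 3.5 in \cite{AGM}).

Our proof is closest to that of \cite{ADJM}. We use the same dissection, but
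the evaluation of the series is replaced by a shift of the summation indices.
We proceed as follows:

\begin{itemize}
\item[1.] In Section 2 we cut the partitions of $\cC_{r,i}$ into blocks, and
we read on the blocks whether a partition lies in $\cC_{r,i-1}$.

\item[2.] In Section 3 one computation gives the generating series of both
$\cC_{r,i}$ and $\cC_{r,i}\setminus\cC_{r,i-1}$.

\item[3.] In Section 4 we observe that these two formulas are two copies of
Andrews' recursion, each linking the series of the sets $\cC_{r,i}$ to the
Andrews--Gordon multiple series. Together they form a closed system, and the
theorem follows.
\end{itemize}

The description of $\cC_{r,i}\setminus\cC_{r,i-1}$ and the crossed system
appear to be new. We quote only two results: the generating series of
partitions in a box, and Theorem \ref{Gordon}. As in \cite{Af}, the latter
serves only to append ``$=A_{r,i}(n)$'' at the end. The Andrews--Gordon
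identities are not assumed. They come out as a by-product in Section 5.

\section{CUTTING A PARTITION INTO BLOCKS}

From now on $r$ is fixed and $k=r-1$. We write $\cB_i,\cC_i$ for
$\cB_{r,i},\cC_{r,i}$, and we set $\cB_0=\cC_0=\emptyset$.

\begin{defi}
A \textit{block} is a partition, possibly empty, all of whose parts are at
least its length. It is \textit{strict} if all its parts exceed its length.
Otherwise it is \textit{tight}: it is not empty and its last part equals its
length. An \textit{$i$-cut} of $\lambda$ is an expression of $\lambda$ as a
concatenation $\beta_1\cdots\beta_k$ of $k$ blocks, of which the first $r-i$
are required to be strict.
\end{defi}

Blocks and strict blocks correspond to the fair and strongly fair monomials
of \cite{AP}. Both properties survive the deletion of parts. So in an $i$-cut
we may make $\beta_1$ as long as its requirement allows, at the expense of the
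later blocks, then do the same for $\beta_2$, and so on. The result is still
an $i$-cut, and it depends only on $\lambda$ and $i$. We call it the
\textit{Durfee $i$-cut}. It is the only $i$-cut in which no block can absorb
the next part of $\lambda$ and still meet its requirement. In the same way, we
may instead make the blocks as long as possible starting from the right.

With this remark, the next lemma recovers Theorem 2.3 of \cite{ADJM}; see also
\cite{AP}.

\begin{lem}\label{cut}
A partition belongs to $\cC_i$ if and only if it has an $i$-cut.
\end{lem}

\begin{proof}
This is clear for the empty partition. Otherwise, remove from the right end of
$\lambda$ first $i-1$ blocks and then $r-i$ strict blocks, each as long as
possible. An $i$-cut exists exactly when these $k$ steps exhaust $\lambda$.

Suppose that the first $\ell-1$ steps have removed $t_\ell<m$ parts, as is the
case for $\ell=1$. By (\ref{new}), the smallest remaining part is
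$p_{i,\ell}$. Step $\ell$ therefore removes $p_{i,\ell}$ parts if $\ell<i$ and
$p_{i,\ell}-1$ parts if $\ell\geq i$, or all remaining parts if there are not
that many. The total removed becomes $\min(m,t_{\ell+1})$. Hence step $\ell$
exhausts $\lambda$ if and only if $p_{i,\ell+1}=0$, and the $k$ steps exhaust
$\lambda$ if and only if $p_{i,r}=0$.
\end{proof}

It follows that $\cC_{i-1}\subset\cC_i$. It also follows that a partition in
$\cC_i$ has fewer than $i$ parts equal to $1$, since the only block containing
$1$ is the tight block $(1)$.

\begin{lem}\label{tight}
A partition $\lambda\in\cC_i$ lies outside $\cC_{i-1}$ if and only if the last
$i-1$ blocks of its Durfee $i$-cut are all tight.
\end{lem}

\begin{proof}
We may assume $i\geq2$. Put $a=r-i$ and let $\beta_1\cdots\beta_k$ be the
Durfee $i$-cut.

When a tight block is followed by a strict one, we can hand the last part of
the first to the second: the first becomes strict and the second remains a
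block. So if one of $\beta_{a+1},\dots,\beta_k$ is strict, such moves produce
a strict block in position $a+1$. This gives an $(i-1)$-cut.

Conversely, suppose that $\beta_{a+1},\dots,\beta_k$ are tight and that
$\lambda\in\cC_{i-1}$. The Durfee $(i-1)$-cut also begins with
$\beta_1,\dots,\beta_a$, so it divides $\beta_{a+1}\cdots\beta_k$ into $i-1$
blocks, the first of them strict. Make these blocks as long as possible
starting from the right. A tight block cannot be extended to the left, so we
obtain $\beta_k,\dots,\beta_{a+1}$ again. Then $\beta_{a+1}$ is strict, a
contradiction.
\end{proof}

\begin{ex}
Let $r=4$ and $\lambda=(7,6,5,4,3,3,2,2)$. Its Durfee $3$-cut is
$(7,6,5)(4,3,3)(2,2)$. The last two blocks are tight, so
$\lambda\in\cC_3\setminus\cC_2$. Indeed its new parts are $2,3,5,0$ for $i=3$,
and $2,3,4,7$ for $i=2$.
\end{ex}

\section{TWO GENERATING SERIES}

Let $B_i(x)$ and $C_i(x)$ be the sums of $x^mq^{|\lambda|}$ over $\cB_i$ and
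$\cC_i$, where $m$ is the length of $\lambda$. Sums over $s$ run over all
integers $s_1\geq\cdots\geq s_k\geq0$, with the conventions $s_0=\infty$ and
$q^\infty=0$. We put
$$W_s(x)=\frac{x^{s_1+\cdots+s_k}\,q^{s_1^2+\cdots+s_k^2}}
{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}(q)_{s_k}}.$$
Recall that the partitions which fit in a box with $u$ rows and $v\leq\infty$
columns have generating series $(q)_{u+v}/\big((q)_u(q)_v\big)$ (Theorem 3.1
in \cite{A}).

The computation below follows the method of G. E. Andrews \cite{A79}, whose
dissections involve a condition similar to tightness. Formula (\ref{C})
appears in \cite{ADJM} for $x=1$, and with the length in \cite{AGM}.

\begin{prop}\label{series}
For $1\leq i\leq r$ and $a=r-i$ we have:
\begin{align}
C_i(x)&=x^{-a}\sum_s W_s(x)\,q^{-s_1-\cdots-s_a}\,(1-q^{s_a}),\label{C}\\
C_i(x)-C_{i-1}(x)&=x^{-a}\sum_s W_s(x)\,q^{-s_1-\cdots-s_a}\,(1-q^{s_k}).
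\label{D}
\end{align}
\end{prop}

\begin{proof}
In an $i$-cut, write the length of $\beta_j$ as $s_j-1$ if $j\leq a$ and as
$s_j$ if $j>a$. The requirement on $\beta_j$ is that its parts be $\geq s_j$.
It cannot absorb a further part exactly when all later parts are $\leq s_j$.
In a Durfee cut we have $s_{j+1}\leq s_j$: any part of $\beta_{j+1}$ lies
between these two numbers, and if $\beta_{j+1}$ is empty, then $s_{j+1}=0$ or
$s_{j+1}=1\leq s_j$. So by Lemma \ref{cut}, an element of $\cC_i$ amounts to a
sequence $s$ with $s_a\geq1$ together with, for each $j$, an arbitrary
partition $\beta_j$ of the prescribed length with parts in $[s_j,s_{j-1}]$.

Subtract $s_j$ from every part of $\beta_j$. The length of $\lambda$ and the
amount subtracted contribute the factor
$$x^{s_1+\cdots+s_k-a}\,q^{s_1^2+\cdots+s_k^2-s_1-\cdots-s_a}.$$
What is left of $\beta_j$ is any partition in a box with $s_{j-1}-s_j$ columns
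and with $s_j-1$ rows if $j\leq a$, or $s_j$ rows if $j>a$. For $j>a$, the
block $\beta_j$ is tight exactly when $s_j\geq1$ and the last row of its box
is empty. So by Lemma \ref{tight}, the set $\cC_i\setminus\cC_{i-1}$ has the
same description, with $s_k\geq1$ and with $s_j-1$ rows for every $j$.

Take $t=a$ for (\ref{C}) and $t=k$ for (\ref{D}). In both cases $s_t\geq1$,
and the boxes contribute the telescoping product
\begin{multline*}
\prod_{j=1}^{t}\frac{(q)_{s_{j-1}-1}}{(q)_{s_{j-1}-s_j}(q)_{s_j-1}}
\prod_{j=t+1}^{k}\frac{(q)_{s_{j-1}}}{(q)_{s_{j-1}-s_j}(q)_{s_j}}\\
=\frac{1-q^{s_t}}{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}(q)_{s_k}}.
\end{multline*}
The right hand side vanishes when $s_t=0$, so we may sum over all $s$.
\end{proof}

\section{A CROSSED RECURSION FORMULA}

Consider the Andrews--Gordon series \cite{A74}
$$F_i(x)=\sum_s W_s(x)\,q^{s_i+\cdots+s_k}\quad(1\leq i\leq r),
\qquad F_0(x)=0.$$
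We need nothing about them beyond this definition.

\begin{prop}\label{cross}
For $1\leq i\leq r$ we have:
\begin{align}
B_i(x)-B_{i-1}(x)&=(xq)^{i-1}B_{r-i+1}(xq),\label{BB}\\
F_i(x)-F_{i-1}(x)&=(xq)^{i-1}C_{r-i+1}(xq),\label{FC}\\
C_i(x)-C_{i-1}(x)&=(xq)^{i-1}F_{r-i+1}(xq).\label{CF}
\end{align}
\end{prop}

\begin{proof}
Equation (\ref{BB}) is Andrews' recursion (see Chapter 7 of \cite{A}), and we
recall his argument. The difference condition says that any two consecutive
integers occur at most $r-1$ times in all. A partition in
$\cB_i\setminus\cB_{i-1}$ has exactly $i-1$ ones, hence at most $r-i$ twos.
Deleting the ones and lowering the other parts by $1$ is a bijection onto
$\cB_{r-i+1}$.

For (\ref{FC}), apply (\ref{C}) to $C_{r-i+1}$, so that $a=i-1$. Since
$W_s(xq)=q^{s_1+\cdots+s_k}W_s(x)$, we get
$$(xq)^{i-1}C_{r-i+1}(xq)=\sum_sW_s(x)\,q^{s_i+\cdots+s_k}(1-q^{s_{i-1}}),$$
which is $F_i(x)-F_{i-1}(x)$.

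For (\ref{CF}), note that only the terms with $s_k\geq1$ contribute to
(\ref{D}). Put $s_j=N_j+1$ for $1\leq j\leq k$. Then
$$W_s(x)(1-q^{s_k})=(xq)^k\,q^{N_1+\cdots+N_k}\,W_N(xq),$$
so that, with $a=r-i$, the right hand side of (\ref{D}) becomes
\[(xq)^{k-a}\sum_NW_N(xq)\,q^{N_{a+1}+\cdots+N_k}
=(xq)^{i-1}F_{r-i+1}(xq).\qedhere\]
\end{proof}

We can now establish the main result.

\begin{theo}\label{main}
For $1\leq i\leq r$ we have $C_i(x)=B_i(x)=F_i(x)$.
\end{theo}

\begin{proof}
Put $U_i=C_i-B_i$ and $V_i=F_i-B_i$, which lie in $\mathbb Z[[x,q]]$.
Subtract (\ref{BB}) from (\ref{CF}) and from (\ref{FC}), and sum. As
$U_0=V_0=0$, this gives
$$U_i(x)=\sum_{j=0}^{i-1}(xq)^jV_{r-j}(xq),\qquad
V_i(x)=\sum_{j=0}^{i-1}(xq)^jU_{r-j}(xq).$$
All the $U_i$ and $V_i$ are divisible by $x$, because
$B_i(0)=C_i(0)=F_i(0)=1$. If they are all divisible by $xq^n$, the two
equations show that they are all divisible by $xq^{n+1}$. Hence they vanish.
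\end{proof}

Comparing the coefficients of $x^mq^n$ in $C_i(x)=B_i(x)$ proves the first
assertion of the theorem in the introduction. Summing over $m$ gives
$C_{r,i}(n)=B_{r,i}(n)$, and this number is $A_{r,i}(n)$ by Theorem
\ref{Gordon}. The case $r=3$ is Theorem 6.1 of \cite{Af}.

\begin{rem}
For $r=2$ an $i$-cut is a single block, so $\cC_{2,i}$ is defined by
$\lambda_m>m+1-i$. Let $d\geq1$ and add $d-1$ to every part, in $\cC_{2,i}$
and in $\cB_{2,i}$. Among the partitions of $n$ of length $m$, those with
$\lambda_m>m+d-i$ are then seen to be as numerous as those whose parts are at
least $d$, differ by at least $2$, and include $d$ fewer than $i$ times. This
is Theorem 4.1 of \cite{Af}.
\end{rem}

\section{ANALYTIC FORM}

At $x=1$, Theorems \ref{main} and \ref{Gordon} give the Andrews--Gordon
identities \cite{A74}:
$$F_i(1)=\prod_{\substack{n\geq1\\ n\not\equiv0,\pm i\ (\mathrm{mod}\ 2r+1)}}
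\frac1{1-q^n}.$$
By (\ref{C}), they also give the evaluation on which the proof in \cite{ADJM}
rests. Finally we recover the analytic identity proposed in the last section
of \cite{Af}, and proved in that paper for $r=3$.

\begin{cor}
For $r\geq3$ we have
$$\sum_{n\geq0}\frac{q^{n^2}}{(q)_n}\sum_\mu q^{|\mu|}
=\sum_s\frac{q^{s_1^2+\cdots+s_k^2}}
{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}(q)_{s_k}},$$
where $\mu$ runs over the partitions, including the empty one, with parts at
most $n$ and length at most $p_{r,1}(\mu)+\cdots+p_{r,r-2}(\mu)$.
\end{cor}

\begin{proof}
By the proof of Lemma \ref{cut}, the condition on the length says that $\mu$
is a concatenation of $r-2$ blocks. So these $\mu$ are exactly the partitions
which can follow a first block of length $n$ in a Durfee $r$-cut. The blocks
of length $n$ have generating series $q^{n^2}/(q)_n$. The left hand side is
therefore $C_r(1)$, which equals $F_r(1)$ by Theorem \ref{main}.
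\end{proof}

\end{document}
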